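\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\V{\mathfrak{V}}
\newcommand\tab{\mathcal{T}}
\newcommand\co{\colon}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\title{The isomorphism problem for finitely presented nonassociative algebras}
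\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that isomorphism of finitely presented nonassociative algebras is
decidable over every number field. This answers a question of Bokut'.
We also solve the automorphism orbit problem for tuples in these algebras,
including free nonassociative algebras of all finite ranks, and we give
generators for the stabilizer of a tuple.
The same results hold for commutative and for anticommutative algebras,
and over finite, algebraically closed and real closed fields.
They come from a canonical finite-dimensional subspace of a finitely presented
algebra, whose partial multiplication table determines the algebra up to a
free factor.
\end{abstract}

\section{Introduction}
\subsection{Background}
An \emph{algebra} over a field $K$ is a vector space with a bilinear product.
We assume neither associativity nor the existence of a unit.
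An algebra is \emph{finitely presented} if it is the quotient of a free
nonassociative algebra of finite rank by a finitely generated ideal.
Zhukov~\cite{Zhukov} solved the word problem for such algebras in 1950, and
Shirshov~\cite{Shirshov} solved it in the varieties of commutative and of
anticommutative algebras.
For associative and Lie algebras, by contrast, both the word problem and the
isomorphism problem are unsolvable; see~\cite{Bokut,BokutKukin}.

In the Dniester Notebook~\cite{Dniester}, Bokut' asks whether the isomorphism
problem for nonassociative algebras is solvable over a ``good'' field such as
$\Q$.
For algebras of finite dimension, a positive answer follows from work of
Sarkisyan~\cite{Sarkisyan} on Galois cohomology.
In that case an isomorphism is a matrix of known size.
For general finitely presented algebras there is no such bound: already the
free algebra on $x$ and $y$ has automorphisms $x\mapsto x+f(y)$, $y\mapsto y$
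of every degree.
As far as we know, the general case has remained open.

A related question is the \emph{orbit problem}, which asks whether some
automorphism of an algebra takes one given tuple of elements to another.
Whitehead~\cite{Whitehead} solved the corresponding problem for free groups.
It has been solved in rank two, over algebraically closed fields, for
polynomial algebras by Makar-Limanov--Shpilrain--Yu~\cite{MSY} and for free
associative algebras by Drensky--Yu~\cite{DrenskyYu}.
For free nonassociative algebras, Mikhalev--Umirbaev--Yu~\cite{MUY} and
Champagnier~\cite{Champagnier} gave algorithms that compute the rank of a tuple
and decide whether it is part of a free basis.
We know of no earlier algorithm for arbitrary orbits.
This paper solves both the isomorphism problem and the orbit problem.

\subsection{Results}
Throughout, $\V$ is the variety of all $K$-algebras, the variety of commutative
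$K$-algebras, or the variety of anticommutative $K$-algebras (those with
$aa=0$).
In the commutative case in characteristic two we assume that $K$ is perfect.
Presentations, free products $*$ and free algebras are taken in $\V$.
We write $F_r$ for the free algebra of rank $r$, and $F(Y)$ for the free
algebra on a basis of a vector space $Y$.
Call $K$ \emph{admissible} if it is a number field, a finite field, or a
computable field that is algebraically closed or real closed.

\begin{theorem}\label{th:iso}
Let $K$ be admissible.
Given finite presentations of two algebras in $\V$, one can decide whether
the algebras are isomorphic, and construct an isomorphism when they are.
\end{theorem}

\begin{theorem}\label{th:orbit}
Let $K$ be admissible.
Given a finite presentation of an algebra $A$ in $\V$ and two finite tuples $u$
and $v$ in $A$, one can decide whether $\varphi(u)=v$ for some
$\varphi\in\Aut(A)$, and construct such a $\varphi$ when there is one.
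\end{theorem}

Suppose that $A=B*F_r$ and that $y_1,\dots,y_r$ is a free basis of $F_r$.
An automorphism of $A$ is \emph{elementary} if, for some $i$, it fixes $B$
pointwise, fixes every $y_j$ with $j\neq i$, and sends $y_i$ to $\alpha y_i+f$.
Here $\alpha\in K^\times$, and $f$ lies in the subalgebra generated by $B$ and
the $y_j$ with $j\ne i$.

\begin{theorem}\label{th:stab}
Let $u$ be a finite tuple in a finitely presented algebra $A$ in $\V$.
There is a decomposition $A=B*F_r$, with the entries of $u$ in $B$, for which
the stabilizer of $u$ has the form
\[\Aut(A)_u=N\rtimes G(K).\]
Here $N$ is generated by the elementary automorphisms, and $G$ is a linear
algebraic group whose $K$-points preserve $B$ and fix $F_r$ pointwise.
If $K$ is computable, then the decomposition and equations for $G$ can be
computed.
\end{theorem}

In particular, if there is no decomposition $A=B'*F_1$ with $u$ in $B'$, then
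the stabilizer of $u$ is the group of $K$-points of a linear algebraic group.

The three theorems rest on one structural result.
Let $Q(V)$ denote $V\otimes V$, $S^2V$ or $\Lambda^2V$ according to the choice
of $\V$, so that an algebra in $\V$ is a vector space $A$ with a linear map
$m\co Q(A)\to A$.
We put $A^2=m(Q(A))$.
The \emph{support} $\supp E$ of a subspace $E\subseteq Q(A)$ is the smallest
subspace $W\subseteq A$ with $E\subseteq Q(W)$.
Given a tuple $u$ in $A$, possibly empty, we define for each subspace
$W\subseteq A$
\[T(W)=\spn(u)+\supp\bigl(m^{-1}(W)\bigr).\]
Informally, $T(W)$ is spanned by $u$ and the factors of those elements of $W$
that are sums of products.

A \emph{table} is a triple $(V,D,\mu)$, where $V$ is a finite-dimensional
vector space, $D$ is a subspace of $Q(V)$, and $\mu\co D\to V$ is linear.
It \emph{presents} the algebra generated by $V$ subject to the relations
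$m(d)=\mu(d)$ for $d\in D$.
A \emph{marked} table also carries a tuple of vectors of $V$.

\begin{theorem}[The core]\label{th:core}
Let $u$ be a finite tuple in a finitely presented algebra $A$ in $\V$.
\begin{enumerate}
\item Among the finite-dimensional subspaces $W\subseteq A$ with
$W\subseteq T(W)$ there is a largest one, $C$. It satisfies $T(C)=C$.
\item The subalgebra $B$ generated by $C$ is presented by the table
$(C,m^{-1}(C),m)$, and $A=B*F_r$ with $r=\dim A/(C+A^2)$.
\item If $K$ is computable, then this table, the coordinates of $u$ in it, and
the number $r$ can be found with a number of field operations that is
polynomial in the size of the input.
The isomorphism $A\cong B*F_r$ and its inverse can also be computed.
\end{enumerate}
\end{theorem}

In the commutative case in characteristic two, we count square roots as field
operations.
We call the table in part~2, marked by $u$, the \emph{core} of $(A,u)$, and we
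call $r$ the \emph{free rank}.
The definition of the core mentions no presentation, so every isomorphism
induces a linear isomorphism of cores.
What remains is a finite-dimensional problem.

\begin{proposition}\label{pr:tables}
Over an admissible field, one can decide whether two marked tables are
isomorphic, and find an isomorphism when they are.
\end{proposition}

\begin{proposition}\label{pr:encode}
To each table $\tab$ one can attach, with polynomially many field operations, a
finite-dimensional algebra $P(\tab)$ in the variety of all algebras, so that
$\tab\cong\tab'$ if and only if $P(\tab)\cong P(\tab')$.
\end{proposition}

The second proposition identifies exactly the computable fields for which
Bokut's question has a positive answer; see Corollary~\ref{co:equivalent}.
The next example shows why the core has to be the \emph{largest} fixed point of
$T$, and why arithmetic cannot be avoided over $\Q$.

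\begin{example}\label{ex:main}
Let $\V$ be the variety of all algebras and let $A$ be free on $x$ and $y$.
For $u=x+xy$, the smallest fixed point of $T$ is the line $Ku$.
Its table has $D=0$, just as for the generator $x$.
The core, however, is carried by $\spn(x,y,xy)$, and the free rank is $0$.
So $u$ is not in the orbit of $x$.
For $u=x+yy$, iterating $T$ gives
\[\spn(x,y,yy)\supset\spn(u,y)\supset Ku.\]
Here the core is a line and the free rank is $1$.

Now let $K=\Q$ and $A_\lambda=\gen{x,y\mid xx=\lambda\, yy}$ with
$\lambda\neq0$, and take the empty tuple.
The core has $C=\spn(x,y)$, $D=K(x\otimes x-\lambda\, y\otimes y)$ and $\mu=0$.
Comparing discriminants shows that $A_\lambda\cong A_{\lambda'}$ if and only if
$\lambda/\lambda'$ is a square.
\end{example}

The closest earlier results concern multiplicative systems without addition.
Evans~\cite{Evans51,Evans63} used partial multiplication tables to solve the
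word and isomorphism problems for groupoids, quasigroups and loops.
Kozen~\cite{Kozen} showed that isomorphism of finitely presented algebraic
structures without identities is polynomial-time equivalent to graph
isomorphism.
Section~\ref{ss:tables} and Lemma~\ref{le:compute} are linear versions of their
constructions.
Their isomorphism arguments do not carry over directly, because in a linear
algebra a change of generators can create or cancel monomials of any degree.
The operator $T$ is what deals with this.
Its analogue for a single unary operation is the iteration that
Wong~\cite{Wong} used for matrix pencils.
Kurosh~\cite{Kurosh} proved subalgebra and refinement theorems for free
products of nonassociative algebras; we do not use them.
When $A$ is free and $u$ is empty, Theorem~\ref{th:stab} recovers Lewin's
theorem~\cite{Lewin} that all automorphisms of $A$ are tame.
We prove it by peak reduction in the manner of Whitehead, with the dimension of
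a table in place of word length.

\begin{remark}
The arguments use complements and supports of subspaces, so they need a ground
field.
We make no claim about finitely presented nonassociative rings over $\Z$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{se:prelim} sets up supports and tables.
Section~\ref{se:reduction} passes from presentations to tables and derives an
isomorphism criterion from Theorem~\ref{th:core}.
Section~\ref{se:applications} deduces
Theorems~\ref{th:iso}--\ref{th:stab} from the results proved in the last two
sections.
Section~\ref{se:linear} proves Propositions~\ref{pr:tables}
and~\ref{pr:encode}.
Section~\ref{se:peak}, which depends only on Section~\ref{se:prelim} and
Lemma~\ref{le:compute}, constructs the core and carries out the peak reduction.

\section{Preliminaries}\label{se:prelim}
\subsection{Supports}
We regard $Q(V)$ as a quotient of $V\otimes V$ and write $a\circ b$ for the
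class of $a\otimes b$.
An ordered basis $(v_i)$ of $V$ gives a \emph{monomial basis} of $Q(V)$.
It consists of the $v_i\circ v_j$ for all $i,j$, for $i\le j$, or for $i<j$, in
the three respective cases.
Hence $Q(W)$ embeds in $Q(V)$ when $W\subseteq V$.
Every element of $Q(V)$ lies in $Q(W)$ for some finite-dimensional $W$.

\begin{lemma}\label{le:support}
Every subspace $E\subseteq Q(V)$ has a support, and $E\subseteq E'$ implies
$\supp E\subseteq\supp E'$.
If $V$ is finite-dimensional, then $\supp E$ can be computed with polynomially
many field operations.
\end{lemma}

\begin{proof}
Given subspaces $W_1,W_2\subseteq V$, choose a basis of $V$ that contains bases
of $W_1\cap W_2$, $W_1$ and $W_2$.
The monomial basis shows that $Q(W_1)\cap Q(W_2)=Q(W_1\cap W_2)$.
So for $t\in Q(V)$, a subspace $W$ of least dimension with $t\in Q(W)$ lies in
every other subspace with this property.
Call it $\supp t$.
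Then $\supp E=\sum_t\supp t$, where $t$ runs over any spanning set of $E$.
Monotonicity is clear.

If $Q(V)=V\otimes V$, then $\supp t$ is spanned by the rows and columns of the
matrix of $t$.
In the other two cases, define $\pi\co Q(V)\to V\otimes V$ by
$\pi(a\circ b)=a\otimes b\pm b\otimes a$, with the plus sign for $S^2$.
The monomial basis shows that $\pi(Q(V))\cap(W\otimes W)=\pi(Q(W))$ for every
$W$.
Let $W_0$ be the support of the tensor $\pi(t)$.
If $\pi$ is injective, it follows that $\supp t=W_0$.

The map $\pi$ fails to be injective only for $S^2$ in characteristic two.
There $K$ is perfect, so the kernel of $\pi$ consists of the squares
$v\circ v$.
We may therefore write $t=t_0+v\circ v$ with $t_0\in Q(W_0)$.
If $t\in Q(W)$, then $W_0\subseteq W$, so $v\circ v\in Q(W)$.
Passing to $Q(V/W)$ shows that $v\in W$.
Thus $\supp t=W_0+Kv$.
\end{proof}

In particular, the operator $T$ is defined on all subspaces of $A$, and it
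preserves inclusions.

\subsection{Tables and closed subspaces}\label{ss:tables}
A \emph{representation} of a table $(V,D,\mu)$ in an algebra $R$ is a linear
map $f\co V\to R$ with
\[m\bigl(Q(f)d\bigr)=f(\mu d)\quad\text{for all }d\in D.\]
The algebra presented by the table is characterized by the fact that its
homomorphisms to any $R$ in $\V$ correspond to the representations of the table
in $R$.
An \emph{isomorphism} of tables is a linear isomorphism $g\co V\to V'$ with
$Q(g)D=D'$ and $g\mu=\mu'Q(g)$ on $D$.
For marked tables we also require $g(u)=u'$.

\begin{definition}
A subspace $W$ of an algebra $A$ is \emph{closed} if it is finite-dimensional
and $m^{-1}(W)\subseteq Q(W)$.
Its table is $\tab(W)=(W,m^{-1}(W),m)$.
We write $\gen{W}$ for the subalgebra generated by $W$.
The \emph{filtration} of $W$ is given by $W_0=W$ and $W_{i+1}=W_i+m(Q(W_i))$.
Its union is $\gen W$.
\end{definition}

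\begin{lemma}\label{le:closed}
If $W$ is closed, then $m^{-1}(W_{i+1})=Q(W_i)$ for all $i\geq0$.
In particular each $W_i$ is closed.
Moreover, $\tab(W)$ presents $\gen W$.
\end{lemma}

\begin{proof}
Suppose that $W_i$ is closed and that $m(s)=w+m(t)$, with $w\in W_i$ and
$t\in Q(W_i)$.
Then $s-t\in m^{-1}(W_i)\subseteq Q(W_i)$, so $s\in Q(W_i)$.
The reverse inclusion is clear, and the first statement follows by induction.

Let $f$ be a representation of $\tab(W_i)$ in $R$.
Extend it to $W_{i+1}$ by
\[f(w+m(t))=f(w)+m(Q(f)t).\]
This is well defined.
Indeed, if $w+m(t)=0$, then $t\in m^{-1}(W_i)$, and so
$m(Q(f)t)=f(m(t))=-f(w)$.
The extension is a representation of $\tab(W_{i+1})$, since
$m^{-1}(W_{i+1})=Q(W_i)$.
Thus each representation of $\tab(W)$ extends to a homomorphism on $\gen W$.
The extension is unique because $W$ generates $\gen W$.
\end{proof}

\begin{lemma}\label{le:embed}
Let $A$ be presented by a table $\tab=(V,D,\mu)$.
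Then $V$ embeds in $A$ as a closed generating subspace, and $\tab(V)=\tab$.
\end{lemma}

\begin{proof}
Starting from $(V_0,D_0,\mu_0)=\tab$, define
\[V_{i+1}=\bigl(V_i\oplus Q(V_i)\bigr)\big/\{(\mu_id,-d):d\in D_i\}.\]
The map $v\mapsto(v,0)$ embeds $V_i$ in $V_{i+1}$.
Put $D_{i+1}=Q(V_i)\subseteq Q(V_{i+1})$, and let $\mu_{i+1}(t)$ be the class of
$(0,t)$.
Then $\mu_{i+1}$ extends $\mu_i$, and $\mu_{i+1}^{-1}(V_i)=D_i$.

The union $A'$ of the $V_i$ satisfies $Q(A')=\bigcup D_i$, so the maps $\mu_i$
make it an algebra in $\V$, generated by $V$.
If $t\in D_{i+1}$ and $m(t)\in V\subseteq V_i$, then $t\in D_i$.
By descending induction, $m^{-1}(V)=D$.
So $V$ is closed in $A'$ with table $\tab$, and $A'\cong A$ by
Lemma~\ref{le:closed}.
\end{proof}

\section{Reduction to linear problems}\label{se:reduction}
\subsection{From presentations to tables}
We suppose that relators and entries of tuples are written as expressions in
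the generators, using sums, scalar multiples and products.

\begin{lemma}\label{le:compute}
Let $u$ be a finite tuple in a finitely presented algebra $A$.
Then $A$ has a closed generating subspace $V$ containing $u$.
If $K$ is computable, then the table $\tab(V)$, marked by $u$, can be found
with polynomially many field operations.
\end{lemma}

\begin{proof}
List the generators and all subexpressions of the relators and of the entries
of $u$.
Let $V$ have one basis vector $[a]$ for each expression $a$ on the list.
Let $\Gamma\subseteq Q(V)\oplus V$ be spanned by the vectors
\[([a]\circ[b],[ab]),\qquad(0,[a+b]-[a]-[b]),\qquad
(0,[\lambda a]-\lambda[a]),\qquad(0,[\rho]),\]
one for each product $ab$, sum $a+b$, multiple $\lambda a$ and relator $\rho$ on
the list.
Homomorphisms $A\to R$ correspond to linear maps $f\co V\to R$ with
\begin{equation}\label{eq:relation}
m(Q(f)t)=f(v)\quad\text{for all }(t,v)\in\Gamma.
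\end{equation}

Every such $f$ vanishes on $J=\{v:(0,v)\in\Gamma\}$.
If $J\neq0$, replace $V$ by $V/J$, and $\Gamma$ by its image in
$Q(V/J)\oplus V/J$.
This preserves the description~\eqref{eq:relation} of homomorphisms and lowers
$\dim V$.
After at most $\dim V$ such steps we have $J=0$.
Then $\Gamma$ is the graph of a linear map $\mu\co D\to V$ with
$D\subseteq Q(V)$, and $(V,D,\mu)$ presents $A$.
Lemma~\ref{le:embed} finishes the proof.
\end{proof}

\subsection{An isomorphism criterion}
\begin{proposition}\label{pr:criterion}
Let $u$ and $u'$ be finite tuples in finitely presented algebras $A$ and $A'$.
An isomorphism $A\to A'$ taking $u$ to $u'$ exists if and only if $(A,u)$ and
$(A',u')$ have isomorphic cores and equal free ranks.
Each such isomorphism restricts to an isomorphism of cores.
When the free ranks are equal, each isomorphism of cores arises in this way.
\end{proposition}

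\begin{proof}
We use Theorem~\ref{th:core}, with primes for the objects attached to
$(A',u')$.
An isomorphism $\varphi\co A\to A'$ with $\varphi(u)=u'$ satisfies
$\varphi(T(W))=T'(\varphi(W))$ for every subspace $W$.
Part~1 of the theorem gives $\varphi(C)=C'$, so $\varphi$ restricts to an
isomorphism of cores.
It also identifies $A/(C+A^2)$ with $A'/(C'+A'^2)$, so $r=r'$.

Conversely, by part~2 an isomorphism of cores extends to an isomorphism
$B\to B'$ taking $u$ to $u'$.
If $r=r'$, this extends to an isomorphism $B*F_r\to B'*F_{r'}$.
\end{proof}

\section{Applications}\label{se:applications}
\subsection{Isomorphism and orbits}
\begin{proof}[Proof of Theorems~\ref{th:iso} and~\ref{th:orbit}]
Both theorems ask about an isomorphism between pairs $(A,u)$ and $(A',u')$.
In the first the tuples are empty, and in the second $A=A'$ and $u'=v$.
Compute the two cores and the two free ranks by Theorem~\ref{th:core}.
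Compare the cores by Proposition~\ref{pr:tables}.
By Proposition~\ref{pr:criterion}, the answer is yes exactly when the cores are
isomorphic and the free ranks agree.
In that case the required map is the composite
$A\cong B*F_r\to B'*F_r\cong A'$, and each of these three maps is computable.
\end{proof}

\begin{corollary}\label{co:equivalent}
Let $K$ be any computable field and let $\V$ be the variety of all algebras.
The isomorphism problem for finitely presented $K$-algebras is solvable if and
only if the isomorphism problem for finite-dimensional $K$-algebras, given by
structure constants, is solvable.
Over a fixed finite field, the two problems are polynomial-time equivalent.
\end{corollary}

\begin{proof}
Structure constants give a finite presentation, which is one reduction.
For the other, compute the cores and the free ranks.
If the free ranks differ, then the algebras are not isomorphic.
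If they agree, apply Propositions~\ref{pr:criterion} and~\ref{pr:encode}.
\end{proof}

Over a finite field, isomorphism of finite-dimensional algebras is
polynomial-time equivalent to tensor isomorphism~\cite{GrochowQiao}.
So Corollary~\ref{co:equivalent} is a linear counterpart of Kozen's theorem.

\subsection{Stabilizers}\label{ss:stab}
Let $B$ and $r$ be as in Theorem~\ref{th:core}.
A \emph{basis over $B$} is a tuple $Z=(z_1,\dots,z_r)$ in $A$ for which the
induced map $B*F_r\to A$ is an isomorphism.
An \emph{elementary move} replaces one entry $z_i$ by $\alpha z_i+f$, where
$\alpha\in K^\times$ and $f$ lies in the subalgebra generated by $B$ and the
other entries.
Two bases over $B$ are \emph{equivalent} if a sequence of elementary moves
joins them.
The following is proved in Section~\ref{ss:peak}.

\begin{proposition}\label{pr:bases}
Any two bases over $B$ are equivalent.
\end{proposition}

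\begin{proof}[Proof of Theorem~\ref{th:stab}]
Fix the decomposition $A=B*F_r$ from Theorem~\ref{th:core}, and let $Z$ be a
free basis of $F_r$.
Let $G\subseteq\GL(C)$ be the automorphism group of the core.
It is the stabilizer of $u$ and of the graph of $m$ in $Q(C)\oplus C$, so it is
cut out by polynomial equations that can be read off from the core.

By Proposition~\ref{pr:criterion}, restriction is a homomorphism
$\Aut(A)_u\to G(K)$.
We split it by extending each $g\in G(K)$ to $B$ and letting it fix $Z$.
The kernel $N$ consists of the automorphisms that fix $B$ pointwise.

If $\psi\in N$, then $\psi(Z)$ is a basis over $B$.
An elementary move takes $\psi(Z)$ to $\psi\epsilon(Z)$ for some elementary
automorphism $\epsilon$.
By Proposition~\ref{pr:bases}, every $\varphi\in N$ therefore agrees on $Z$ with
a product of elementary automorphisms.
Since $B$ and $Z$ generate $A$, it equals that product.
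\end{proof}

\section{Isomorphisms of tables}\label{se:linear}
\subsection{Deciding isomorphism}
Over number fields we need the following theorem.

\begin{theorem}[Sarkisyan~\cite{Sarkisyan}]\label{th:sarkisyan}
Given a connected linear algebraic group $H$ over a number field $K$, a finite
Galois extension $L/K$, and a cocycle $z\co\Gal(L/K)\to H(L)$, one can decide
whether the class of $z$ in $H^1(K,H)$ is trivial.
\end{theorem}

Sarkisyan assumed the Hasse principle for the simply connected cover of the
quotient of $H$ by its radical.
This principle holds for every simply connected semisimple group, by work of
Kneser, Harder and Chernousov~\cite[Theorem~6.6]{PlatonovRapinchuk}.

\begin{proof}[Proof of Proposition~\ref{pr:tables}]
Let $(V,D,\mu)$ and $(V',D',\mu')$ be tables marked by $u$ and $u'$.
Let $\Gamma$ and $\Gamma'$ be the graphs of $\mu$ and $\mu'$.
We may assume that $V=V'=K^n$, that $\dim\Gamma=\dim\Gamma'$, and that $u$ and
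$u'$ have the same length, since otherwise there is no isomorphism.
The isomorphisms are then the $K$-points of the closed subvariety
\[X=\{g\in\GL_n:(Q(g)\oplus g)\Gamma\subseteq\Gamma',\ g(u)=u'\},\]
for which we have explicit equations.
It suffices to decide whether $X(K)$ is empty, since otherwise a search finds a
point.
Over a finite field this is a finite check.
Over an algebraically closed or real closed field it follows from quantifier
elimination.

Let $K$ be a number field, and let $G$ be the automorphism group of the first
marked table.
Test whether $X(\overline K)$ is empty.
If it is not, then it is a left coset of $G(\overline K)$, so its irreducible
components are disjoint cosets of the identity component $G^\circ$.
We compute $G^\circ$ and these components by elimination theory.
A component that contains a $K$-point is stable under $\Gal(\overline K/K)$, so
we discard the components that are not stable.

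For each remaining component $X_0$, find a point $g_0\in X_0(L)$ over a finite
Galois extension $L/K$.
Then $z_\sigma=g_0^{-1}\sigma(g_0)$ is a cocycle with values in $G^\circ(L)$.
The points of $X_0$ are the $g_0h$ with $h\in G^\circ(\overline K)$.
Such a point is $K$-rational exactly when $z_\sigma=h\,\sigma(h)^{-1}$ for all
$\sigma\in\Gal(\overline K/K)$.
So $X_0(K)$ is nonempty if and only if $z$ is trivial in $H^1(K,G^\circ)$, and
Theorem~\ref{th:sarkisyan} decides this.
\end{proof}

\subsection{Encoding a table as an algebra}
\begin{proof}[Proof of Proposition~\ref{pr:encode}]
Given $\tab=(V,D,\mu)$, let $\Delta\subseteq(V\otimes V)\oplus V$ be the
preimage of the graph of $\mu$.
Put $M=V^*$ and $I=\Delta^*$.
Define a bilinear map $\beta\co M\times M\to I$ and a linear map
$\lambda\co M\to I$ by
\[\beta(f,g)(t,v)=(f\otimes g)(t),\qquad\lambda(f)(t,v)=f(v).\]
Together, the transposes of $\beta$ and $\lambda$ form the inclusion of $\Delta$
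in $(V\otimes V)\oplus V$.
So two tables are isomorphic if and only if their quadruples
$(M,I,\beta,\lambda)$ are.

Let $P=P(\tab)$ be the space $Ke\oplus M\oplus I$, with $IP=PI=0$ and
\[ee=e,\qquad fe=f,\qquad ef=f+\lambda(f),\qquad fg=\beta(f,g)
\qquad(f,g\in M).\]
Isomorphic quadruples give isomorphic algebras.
For the converse, we recover the quadruple from the multiplication of $P$.
The subspace $I$ is the two-sided annihilator of $P$, because $pe=0$ forces
$p\in I$.
The quotient $P/I$ has the identity element $e+I$, and $e$ is the only
idempotent of $P$ in this coset.
The elements of square zero in $P/I$ form $(M+I)/I$, and $M=(M+I)e$.
Finally, $\lambda(f)=ef-fe$ and $\beta(f,g)=fg$.
\end{proof}

\section{The core and peak reduction}\label{se:peak}
\subsection{Shrinking a closed subspace}
The basic move discards the part of a closed subspace that is not needed as a
factor.
The discarded part splits into products, which are redundant, and free
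generators.

\begin{mainlemma}\label{le:main}
Let $V$ be a closed subspace of an algebra $A$.
Let $V'\subseteq V$ be a subspace with $m^{-1}(V)\subseteq Q(V')$.
Then $V'$ is closed and $V\cap A^2\subseteq\gen{V'}$.
For every complement $Y$ of $V'+(V\cap A^2)$ in $V$, the natural map
\[\gen{V'}*F(Y)\to\gen V\]
is an isomorphism.
\end{mainlemma}

\begin{proof}
Put $D=m^{-1}(V)$ and $D'=m^{-1}(V')$.
Since $D'\subseteq D\subseteq Q(V')$, the subspace $V'$ is closed, and
$V\cap A^2=m(D)$ lies in $\gen{V'}$.
Write $D=D'\oplus E$.
No nonzero element of $E$ is mapped into $V'$ by $m$.
So $m$ is injective on $E$, and
\begin{equation}\label{eq:split}
V=V'\oplus m(E)\oplus Y.
\end{equation}

By Lemma~\ref{le:closed}, a homomorphism $\gen V\to R$ is the same thing as a
linear map $f\co V\to R$ with $f(m(d))=m(Q(f)d)$ for all $d\in D$.
The conditions with $d\in D'$ say that $f|_{V'}$ is a representation of
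$\tab(V')$.
For $d\in E$, the right-hand side depends only on $f|_{V'}$, because
$E\subseteq Q(V')$.
These conditions therefore determine $f$ on $m(E)$ and impose nothing else.
There is no condition on $f|_Y$.
Hence restriction gives a bijection
\[\Hom(\gen V,R)\to\Hom(\gen{V'},R)\times\Hom_K(Y,R)\]
for every $R$ in $\V$.
This is the universal property of $\gen{V'}*F(Y)$.
\end{proof}

\subsection{Construction of the core}\label{ss:core}
\begin{proof}[Proof of Theorem~\ref{th:core}]
Let $V$ be any closed generating subspace of $A$ that contains $u$.
One exists by Lemma~\ref{le:compute}.
Then $T(V)\subseteq V$, so the subspaces $T^j(V)$ decrease with $j$.
They become constant after at most $\dim V$ steps.
Let $C$ be their final value, so that $T(C)=C$.

Let $(V_i)$ be the filtration of $V$.
Lemma~\ref{le:closed} gives $m^{-1}(V_{i+1})=Q(V_i)$, so
$T(V_{i+1})\subseteq V_i$ and hence $T^i(V_i)\subseteq V$.
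Now let $W$ be any finite-dimensional subspace with $W\subseteq T(W)$.
It lies in some $V_i$.
For large $j$, monotonicity of $T$ gives
\[W\subseteq T^{i+j}(W)\subseteq T^{i+j}(V_i)\subseteq T^j(V)=C.\]
This proves part~1, and it shows that $C$ does not depend on $V$.

By the definition of $T$ we have $m^{-1}(T^j(V))\subseteq Q(T^{j+1}(V))$.
So Main Lemma~\ref{le:main} applies at each step of the descent.
It shows that each $T^j(V)$ is closed, and that
\begin{equation}\label{eq:descent}
\gen{T^j(V)}=\gen{T^{j+1}(V)}*F(Y_j)\quad\text{for some subspace }
Y_j\subseteq T^j(V).
\end{equation}
Combining these decompositions gives $A=B*F_r$, where $B=\gen C$ and
$r=\sum_j\dim Y_j$.
By Lemma~\ref{le:closed}, $\tab(C)$ presents $B$.
Since $A/A^2=B/B^2\oplus K^r$ and $C$ maps onto $B/B^2$, we have
$r=\dim A/(C+A^2)$.
This proves part~2.

For part~3, compute $\tab(V)=(V,D,\mu)$ by Lemma~\ref{le:compute}.
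For $W\subseteq V$ we have $m^{-1}(W)=\mu^{-1}(W)$.
So $T(W)$ is found by linear algebra and Lemma~\ref{le:support}, and at most
$\dim V$ iterations yield $C$ and the $Y_j$.
Elements of $C$ and of the $Y_j$ are explicit combinations of expressions in
the original generators.
In the other direction, the decompositions~\eqref{eq:split} express each
original generator, recursively, in terms of $C$ and the $Y_j$.
\end{proof}

\subsection{Peak reduction for bases}\label{ss:peak}
Call a subspace of $A$ \emph{adapted} if it is closed, contains $C$, and
generates $A$.
For a basis $Z$ over $B$, put $V_Z=C+\spn(Z)$.
Since $A=B*F_r$, the algebra $A$ is presented by the table
$(C\oplus K^r,m^{-1}(C),m)$, with the standard basis of $K^r$ mapping to $Z$.
So by Lemma~\ref{le:embed}, $V_Z$ is adapted and has dimension $\dim C+r$.
Note that an invertible linear substitution in some of the entries of a basis
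is a product of elementary moves.
This includes permutations of the entries.

\begin{proof}[Proof of Proposition~\ref{pr:bases}]
Any two bases $Z$ and $Z'$ over $B$ lie in a common adapted subspace $V$, for
instance a high term of the filtration of $V_Z$.
We prove that they are equivalent by induction on $\dim V$.

If $\dim V=\dim C+r$, then $V=V_Z=V_{Z'}$.
So $Z'$ comes from $Z$ by an invertible linear substitution followed by the
addition of elements of $C$, and the two bases are equivalent.

Suppose that $\dim V>\dim C+r$, and put $V'=T(V)$.
Then $C\subseteq V'\subseteq V$.
The decompositions~\eqref{eq:descent} for $j\geq1$ give a tuple $Z_0$ in $V'$
such that $\gen{V'}$ is the free product of $B$ and the free algebra on $Z_0$.

We claim that $H=V_Z+V'$ is an adapted proper subspace of $V$.
It contains $C$ and generates $A$.
It is closed because $m^{-1}(H)\subseteq m^{-1}(V)\subseteq Q(V')$.
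To see that it is proper, let $(W_i)$ be the filtration of $V_Z$, and let $j$
be the largest index with $V\not\subseteq W_j$.
This index exists because $V\neq W_0$ and $V\subseteq W_i$ for large $i$.
By Lemma~\ref{le:closed},
\[m^{-1}(V)\subseteq m^{-1}(W_{j+1})=Q(W_j).\]
Since $u$ lies in $C\subseteq W_j$, it follows that $V'\subseteq W_j$.
Hence $H\subseteq V\cap W_j\neq V$, which proves the claim.

Because $V_Z$ generates $A$, we have $A=V_Z+A^2$, and so $V=V_Z+(V\cap A^2)$.
We can therefore choose a complement of $V'+(V\cap A^2)$ in $V$ that lies in
$V_Z$.
Let $Z_1$ be a vector space basis of this complement.
By Main Lemma~\ref{le:main}, the concatenation $(Z_0,Z_1)$ is a basis over $B$.
Both it and $Z$ lie in $H$, so they are equivalent by induction.

In the same way, $Z'$ is equivalent to $(Z_0,Z_1')$, where $Z_1'$ is a vector
space basis of another complement of $V'+(V\cap A^2)$ in $V$.
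Thus $Z_1'$ comes from $Z_1$ by an invertible linear substitution followed by
the addition of elements of $V'+(V\cap A^2)$.
By Main Lemma~\ref{le:main} these elements lie in $\gen{V'}$, which is generated
by $B$ and $Z_0$.
So $(Z_0,Z_1)$ and $(Z_0,Z_1')$ are equivalent, and hence so are $Z$ and $Z'$.
\end{proof}

\end{document}
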